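\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}

\newtheorem{introthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sU}{\mathscr{U}}
\newcommand{\fA}{\mathsf{A}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\tM}{\widetilde{\mathbb{M}}}
\newcommand{\tB}{\widetilde{\mathbb{B}}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bx}{\mathbf{x}}

\begin{document}

\title[A short proof of $\sA=\sU$ for moduli spaces of local systems]
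{A short proof of $\sA=\sU$ for cluster algebras from moduli spaces of $G$-local systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ishibashi, Oya and Shen proved that the cluster algebra attached to a simple Lie algebra with a non-trivial minuscule representation and a connected unpunctured surface with at least two marked points equals its upper cluster algebra. We give a short proof which uses only the clusters of ideal triangulations and never inspects an exchange matrix. It rests on two facts: a generic pair of decorated flags is a polynomial expression in its extremal Pl\"ucker coordinates and inverse edge functions, and the function ring of the moduli space is factorial. The proof also shows that the cluster algebra is generated by the coordinates of the triangles having a side on the boundary, together with the inverse frozen variables.
\end{abstract}

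\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A seed determines two commutative rings. The cluster algebra $\sA$ of Fomin and Zelevinsky \cite{FZ02} is generated by the cluster variables. The upper cluster algebra $\sU$ of \cite{BFZ05} consists of the functions that are Laurent polynomials in every cluster. One always has $\sA\subset\sU$, and the inclusion can be strict. Equality is useful because geometry tends to produce $\sU$, whereas $\sA$ comes with explicit generators.

Let $G$ be the simply-connected complex group with simple Lie algebra $\g$, and let $\Sigma$ be a marked surface. The Fock--Goncharov moduli space $\A_{G,\Sigma}$ of decorated twisted $G$-local systems \cite{FG06} has a cluster structure, defined for general $G$ by Goncharov and Shen \cite{GS19}. Write $\sA_{\g,\Sigma}\subset\sU_{\g,\Sigma}$ for the resulting $\C$-algebras, with the frozen variables inverted. The purpose of this paper is to give a simpler proof of the following theorem of Ishibashi, Oya and Shen \cite[Theorem 1]{IOS23}.

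\begin{introthm}\label{thm:main}
Suppose that $\g$ has a non-trivial minuscule representation, that is, $\g$ is not of type $E_8$, $F_4$ or $G_2$. Let $\Sigma$ be a connected marked surface without punctures which has at least two marked points. Then
\[
\sA_{\g,\Sigma}=\sU_{\g,\Sigma}.
\]
\end{introthm}

The proof is completed in Section \ref{sec:equality}. As in \cite{IOS23}, both algebras are compared with the ring $R=\cO(\A^\times_{G,\Sigma})$ of functions on the locus where the boundary decorations are generic. There are three steps.
\begin{enumerate}
\item The function ring of generic pairs of decorated flags is generated by the extremal Pl\"ucker coordinates of the two flags and the inverses of their edge functions (Proposition \ref{prop:pairs}). The hypothesis on $\g$ enters only here, in the form that every positive coroot has a coefficient equal to $1$.
\item In the frame defined by a boundary interval, the extremal Pl\"ucker coordinates of the opposite vertex of a triangle are cluster variables up to frozen factors, by the very definition of the cluster structure. With (1), this gives $R\subset\sA_{\g,\Sigma}$ (Proposition \ref{prop:RinA}).
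\item The ring $R$ is factorial. A pole of an element of $\sU_{\g,\Sigma}$ would therefore produce a mutable variable common to the clusters of all decorated triangulations. No such variable exists, so $\sU_{\g,\Sigma}\subset R$ (Proposition \ref{prop:UinR}).
\end{enumerate}
The original proof obtains the inclusion in (2) from the seeds of a quadrilateral attached to arbitrary double reduced words. It obtains $\sU_{\g,\Sigma}=R$ from the theory of upper bounds, the case of polygons, an amalgamation argument with quasi-isomorphisms, and a codimension estimate based on braid varieties. We need none of these, and we use no result of \cite{IOS23}. From cluster theory we take only the Laurent phenomenon and the theorem of \cite{GS19} which defines $\sA_{\g,\Sigma}$.

Here are the earlier results closest to ours, and the ideas we borrow.
\begin{itemize}
\item Muller \cite{Mul13} treated $\g=\mathfrak{sl}_2$ through local acyclicity. Step (1) ends with a partition of unity in the spirit of his covers. For $\mathfrak{sl}_2$ and a single marked point, see \cite{CLS15}.
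\item Goodearl and Yakimov \cite{GY20} proved the quantum equality for double Bruhat cells. Shen and Weng \cite{SW21} proved $\sA=\sU$ for double Bott--Samelson cells, which accounts for polygons.
\item Wilson lines were introduced in \cite{IO23}. The ideas of generating $R$ by them, and of splitting a loop into two arcs with the help of a second boundary interval, are from \cite{IOS23}. We reprove what we need in Section \ref{sec:wilson}.
\item Step (3) is a variant of the factoriality criterion of Geiss, Leclerc and Schr\"oer \cite[Theorem 1.4]{GLS13}, with their two disjoint clusters replaced by a family of clusters having no common mutable member. Oya \cite{Oya25} applied their criterion to $\cO(G)$.
\item Oya \cite{Oya25} (types $E_8$, $G_2$) and Desmet and Dey \cite{DD26} (type $F_4$) showed that all the generalized minors together generate $\cO(G)$. As they point out, this allows the method of \cite{IOS23} to be extended to those types. Step (1) uses far fewer minors, and it fails in these three types (Section \ref{subsec:exceptional}).
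\item For quantum counterparts see \cite{CHW26,IO26}. The latter lists a paper in preparation on upper bounds for these cluster algebras, which we have not seen.
\end{itemize}

Our argument also yields a small generating set.

\begin{introthm}\label{thm:gen}
Under the assumptions of Theorem \ref{thm:main}, the algebra $\sA_{\g,\Sigma}$ equals $\cO(\A^\times_{G,\Sigma})$ and is factorial. It is generated by the inverse frozen variables and by the edge and face functions of those triangles, in decorated triangulations of $\Sigma$, which have a side on the boundary.
\end{introthm}

\section{The function ring of generic pairs of flags}\label{sec:pairs}

\subsection{Lie-theoretic notation}
Fix opposite Borel subgroups $B^\pm=HU^\pm$ of $G$. The simple coroots, fundamental weights and simple reflections are $\alpha_s^\vee$, $\varpi_s$ and $r_s$ for $s\in S$, and $r=|S|$. The Weyl group $W$ has longest element $w_0$, of length $N$, and $\overline w\in G$ is the standard representative of $w\in W$. The irreducible module $V(\lambda)$ has a highest weight vector $v_\lambda$. Unless stated otherwise, $\g$ is not of type $E_8$, $F_4$ or $G_2$.

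\begin{lem}\label{lem:coroot}
For each positive root $\beta$ there is $s\in S$ with $\langle\beta^\vee,\varpi_s\rangle=1$.
\end{lem}

\begin{proof}
The support of $\beta^\vee$ is a connected subdiagram of the dual Dynkin diagram, so it is not of type $E_8$, $F_4$ or $G_2$ either. Hence the highest coroot of this subdiagram has coefficient $1$ at some node $s$. The coefficient of $\beta^\vee$ at $s$ is positive and no larger.
\end{proof}

\subsection{Decorated flags and frames}
A \emph{decorated flag} is a point of $\A_G=G/U^+$. Let $[U^+]$ be the base point and put $[U^-]=\overline{w}_0[U^+]$. A decorated flag $\fA=g[U^+]$ defines vectors $v_s(\fA)=gv_{\varpi_s}$. Their linear coordinates generate the ring $\cO(\A_G)=\bigoplus_\lambda V(\lambda)^*$.

For $\mu\in W\varpi_s$, the \emph{extremal Pl\"ucker coordinate} $p_\mu(\fA)$ is the component of $v_s(\fA)$ in the one-dimensional weight space $V(\varpi_s)_\mu$; see \cite[Section 3]{FZ00}. We normalize $p_{\varpi_s}([U^+])=1$. Translation by $\overline w$ permutes the $p_\mu$ up to scalars. The function
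\[
P_w=\prod_{s\in S}p_{w\varpi_s}\qquad(w\in W)
\]
is non-zero exactly on the translated big cell $\overline wU^-H[U^+]$. These cells cover $\A_G$ by the Bruhat decomposition.

The \emph{edge function} $\Delta_s$ is the $G$-invariant regular function on $\A_G^2$ with $\Delta_s(\fA,[U^-])=p_{\varpi_s}(\fA)$. It vanishes when the two underlying flags coincide. A pair is \emph{generic} if all the $\Delta_s$ are non-zero on it, or equivalently if its underlying flags are opposite. Let $\Q\subset\A_G^2$ be the variety of generic pairs. There is an isomorphism
\begin{equation}\label{eq:frame}
G\times H\xrightarrow{\ \sim\ }\Q,\qquad (g,h)\longmapsto(gh[U^+],\,g[U^-]),
\end{equation}
under which $\Delta_s=h^{\varpi_s}$. In particular $\Q$ is affine. We call $g$ the \emph{frame} of the pair.

\subsection{Generators of $\cO(\Q)$}
Let $C\subset\cO(\A_G)$ be the subalgebra generated by all the $p_\mu$.

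\begin{lem}\label{lem:C}
\begin{enumerate}
\item The ring $\cO(\A_G)$ is integral over $C$.
\item For every $w\in W$ we have $\cO(\A_G)\subset C[P_w^{-1}]$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The translated big cells cover $\A_G$. So the linear forms $p_\mu$, $\mu\in W\varpi_s$, have no common zero on the projective variety $G[v_{\varpi_s}]\subset\mathbb P(V(\varpi_s))$. By the Nullstellensatz and the graded Nakayama lemma, its homogeneous coordinate ring is finite over the subalgebra they generate. Hence every linear coordinate of $v_s(\fA)$ is integral over $C$.

(2) After translating by $\overline w$ we may assume $w=e$. The map $(u,t)\mapsto ut[U^+]$ identifies $U^-\times H$ with $\{P_e\neq0\}$. There $p_{\varpi_s}=t^{\varpi_s}$, and $p_\mu/p_{\varpi_s}=p_\mu(u[U^+])$ for $\mu\in W\varpi_s$. It therefore suffices to show that the functions $u\mapsto p_\mu(u[U^+])$ generate $\cO(U^-)$.

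The polynomial ring $\cO(U^-)$ is positively graded by the height of $H$-weights, and these functions are homogeneous. By the graded Nakayama lemma, it is enough that their differentials at the identity span the dual of $\operatorname{Lie}U^-$. Given a positive root $\beta$, take $s$ as in Lemma \ref{lem:coroot}. Then $\mu=\varpi_s-\beta$ is the reflection of $\varpi_s$ in $\beta$, so $\mu\in W\varpi_s$, and $\g_{-\beta}v_{\varpi_s}=V(\varpi_s)_\mu$. Thus $dp_\mu$ is non-zero on $\g_{-\beta}$ and zero on the other root spaces.
\end{proof}

\begin{prop}\label{prop:pairs}
The ring $\cO(\Q)$ of functions of a generic pair $(\fA,\fA')$ is generated by the functions $p_\mu(\fA)$, $p_\mu(\fA')$ and $\Delta_s^{-1}$.
\end{prop}

\begin{proof}
Let $D$ be the subalgebra which they generate. We have
\begin{equation}\label{eq:OQ}
\cO(\Q)=\big(\cO(\A_G)\otimes\cO(\A_G)\big)[\Delta_s^{-1}\mid s\in S],
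\end{equation}
so $\cO(\Q)$ is integral over $D$ by Lemma \ref{lem:C}(1). The elements $P_w(\fA)\in D$, $w\in W$, have no common zero on the affine variety $\Q$. By lying over, no maximal ideal of $D$ contains all of them.

Let $f\in\cO(\A_G)$. By Lemma \ref{lem:C}(2), the ideal $\{d\in D\mid d\,f(\fA)\in D\}$ of $D$ contains a power of each $P_w(\fA)$. Hence it is the unit ideal, and $f(\fA)\in D$. In the same way $f(\fA')\in D$. Now \eqref{eq:OQ} gives $D=\cO(\Q)$.
\end{proof}

\section{Wilson lines on the universal cover}\label{sec:wilson}

\subsection{Marked surfaces}
From now on $\Sigma$ is a compact connected oriented surface with a finite set $\bM\subset\partial\Sigma$ of marked points, and $|\bM|\ge2$. As in \cite{IOS23}, it is understood that $\bM$ meets every boundary component and that $\Sigma$ has an ideal triangulation. The components of $\partial\Sigma\setminus\bM$ are the \emph{boundary intervals}. Since there are no punctures, the sides of a triangle are three distinct edges, and every internal edge can be flipped.

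The group $\pi=\pi_1(\Sigma)$ is free; fix a basis $\gamma_1,\dots,\gamma_n$. It acts freely on the sets $\tM$ and $\tB$ of marked points and boundary intervals of the universal cover. We write $E=(a,b)$ if $E\in\tB$ runs from $a$ to $b$ in the boundary orientation.

\begin{dfn}
A point $m\in\tM$ is \emph{visible} from $E\in\tB$ if $m$ is an endpoint of $E$, or if $E$ and $m$ span a triangle in the lift of some ideal triangulation of $\Sigma$. An interval $E'\in\tB$ is visible from $E$ if both of its endpoints are.
\end{dfn}

\begin{lem}\label{lem:visible}
Any two elements of $\tB$ are joined by a finite sequence in $\tB$, each member of which is visible from the previous one.
\end{lem}

\begin{proof}
Call a properly embedded arc in $\Sigma$ \emph{simple} if it joins two different boundary intervals. Suppose that a lift of a simple arc runs from $E$ to $E'$. In $\Sigma$, drag the terminal point of the arc to either end of its interval. The arc stays embedded, because its initial point lies on another interval. Now spread the initial point over the whole of its interval. This sweeps out a triangle which is embedded away from its vertices. Unless the lifted apex is an endpoint of $E$, it is an ideal triangle, and its sides extend to an ideal triangulation. So $E'$ is visible from $E$.

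It remains to write every path between boundary intervals, up to homotopy, as a concatenation of simple arcs. Fix two different intervals $I_0,I_1$ of $\Sigma$ and a point $o\in I_0$. Every interval other than $I_0$ is joined to $I_0$ by a simple arc, so it suffices to treat generators of $\pi_1(\Sigma,o)$. We may take these to be embedded loops $\eta$ meeting $\partial\Sigma$ only at $o$. Choose an embedded path $\delta$ through the interior from $I_1$ to $\eta\setminus\{o\}$, stopped at its first point on $\eta$. This point splits $\eta$ as $\eta_1\eta_2$, and $\eta$ is homotopic to the concatenation of the simple arcs $\eta_1\delta^{-1}$ and $\delta\eta_2$.
\end{proof}

\subsection{The moduli space}
Let
\[
Y=\big\{(\rho,(\fA_m)_{m\in\tM})\ \big|\ \rho\in\operatorname{Hom}(\pi,G),\ \fA_m\in\A_G,\ \fA_{\gamma m}=\rho(\gamma)\fA_m\big\}\cong G^n\times\A_G^{\bM},
\]
where the isomorphism uses one chosen lift of each marked point. The group $G$ acts by conjugating $\rho$ and translating the flags.

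A nowhere vanishing vector field on $\Sigma$ turns twisted local systems into ordinary ones, and so identifies $\A_{G,\Sigma}$ with $[Y/G]$. The twist leaves one trace. The decorated flags which \cite{FG06,GS19} attach to the vertices of a lifted edge or triangle are the $\fA_m$ multiplied by powers of the central element $\overline w_0^{\,2}$, whose square is $1$. The cluster coordinates are homogeneous in each flag, so this only changes their signs. Non-zero scalar factors play no role below, and we suppress these signs.

Let $Y^\times\subset Y$ be the locus where $(\fA_a,\fA_b)$ is generic for all $(a,b)\in\tB$, and put
\[
R=\cO(\A^\times_{G,\Sigma})=\cO(Y^\times)^G.
\]
This is the localization of $\cO(Y)^G$ at the functions $\Delta_s(\fA_a,\fA_b)$, $(a,b)\in\tB$, which will be the frozen variables.

\begin{lem}\label{lem:UFD}
The ring $R$ is factorial, and every unit of $\cO(Y)^G$ is constant.
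\end{lem}

\begin{proof}
The group $G'=G^n\times G^{\bM}$ is simply-connected and semisimple. Hence $\cO(G')$ is factorial \cite{Pop74}, and its units are constant because $G'$ is generated by copies of the additive group. We have $\cO(Y)^G=\cO(G')^L$, where $L=G\times(U^+)^{\bM}$. Since $L$ is connected, it fixes each prime factor of a non-zero invariant up to a scalar. Since $L$ has no non-trivial character, these prime factors are invariant. So $\cO(Y)^G$ is factorial, and so is its localization $R$.
\end{proof}

\subsection{Wilson lines}
For $E=(a,b)\in\tB$, let $(g_E,h_E)\colon Y^\times\to G\times H$ correspond to the pair $(\fA_a,\fA_b)$ under \eqref{eq:frame}. The frozen variables are the $h_E^{\varpi_s}$, and $g_{\gamma E}=\rho(\gamma)g_E$. For $E,E'\in\tB$ define the \emph{Wilson line}
\[
g_{E,E'}=g_E^{-1}g_{E'}\colon Y^\times\to G.
\]
Up to normalization this is the morphism of \cite{IO23,IOS23}. It is $G$-invariant, and $g_{E,E''}=g_{E,E'}\,g_{E',E''}$.

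\begin{lem}\label{lem:wilson}
The ring $R$ is generated by the inverse frozen variables and the subrings $g_{E,E'}^*\cO(G)$.
\end{lem}

\begin{proof}
Fix $E\in\tB$. For each chosen lift $m$ of a marked point, let $E_m$ be the interval ending at $m$. A function $f\in\cO(Y)^G$ has the same value at $y\in Y^\times$ as at $g_E(y)^{-1}y$. The coordinates of the latter point in $G^n\times\A_G^{\bM}$ are
\[
g_E^{-1}\rho(\gamma_i)g_E=g_{E,\gamma_iE},\qquad g_E^{-1}\fA_m=g_{E,E_m}[U^-].
\]
So $f$ is a regular function on a power of $G$, evaluated on Wilson lines.
\end{proof}

\section{Comparison of the cluster and upper cluster algebras}\label{sec:equality}

\subsection{Conventions on cluster algebras}
A cluster $\bx$ is an algebraically independent set of mutable and frozen variables. Let $\mathbb L_{\bx}$ be the ring of complex Laurent polynomials in $\bx$. Mutation at a mutable vertex $j$ replaces $x_j$ by
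\[
x_j'=(M_j^++M_j^-)/x_j,
\]
where $M_j^\pm$ are coprime monomials in the other variables. The vertex $j$ is \emph{isolated} if $M_j^+=M_j^-=1$. It then stays isolated under all mutations, and the only variables occurring at $j$ are $x_j$ and $2/x_j$.

The algebra $\sA$ is generated by all the cluster variables and the inverse frozen variables, and $\sU=\bigcap_{\bx}\mathbb L_{\bx}$. We use the Laurent phenomenon in the following form \cite[Theorem 3.1]{FZ02}, \cite[Proposition 11.2]{FZ03}: \emph{each cluster variable is a Laurent polynomial in each cluster, with no frozen variable in the denominator.}

\subsection{Cluster coordinates on a triangle}\label{subsec:coords}
We recall the definition in \cite[Section 5.2]{GS19}; see also \cite[Definition 5.2]{GK21}. A \emph{decorated triangulation} is an ideal triangulation of $\Sigma$ with a choice, in each triangle, of a vertex (the \emph{apex}) and of a reduced word for $w_0$. An edge with lifted endpoints $a,b$ carries the $r$ edge functions $\Delta_s(\fA_a,\fA_b)$. Up to sign, this set does not depend on the order of $a$ and $b$.

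Consider a lifted triangle with apex $m$, remaining vertices $a,b$, and word $\bs=(s_1,\dots,s_N)$. Put $w_k=r_{s_1}\cdots r_{s_k}$. When $(\fA_a,\fA_b)$ is generic, with coordinates $(g,h)$ as in \eqref{eq:frame}, Goncharov and Shen join $\fA_b$ to $\fA_a$ by a chain of decorated flags
\[
\fA^k=g\,\overline w_k\,c_k(h)\,[U^-]\qquad(0\le k\le N).
\]
Here the $c_k\colon H\to H$ are explicit morphisms whose form does not matter to us. The functions of the triangle are the $\Delta_s(\fA_m,\fA^k)$. (Starting the chain at the other end, or applying the diagram involution $-w_0$ to $\bs$, only relabels the reduced words.) There is one such function for each of the $N+r$ weights in
\[
\Gamma(\bs)=\{w_k\varpi_s\mid 0\le k\le N,\ s\in S\}.
\]
By the $G$-invariance of $\Delta_s$, it has the form
\begin{equation}\label{eq:x}
x_\mu=u_\mu(h)\,p_\mu(g^{-1}\fA_m)\qquad(\mu\in\Gamma(\bs)),
\end{equation}
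where $u_\mu$ is a unit of $\cO(H)$, that is, a scalar multiple of a character. The weights $\varpi_s$ and $w_0\varpi_s$ give the edge functions of the two sides through $m$. The other $N-r$ weights give the \emph{face functions}.

\begin{thm}[{\cite[Definition 5.5 and Theorem 5.7]{GS19}}]\label{thm:GS}
The edge and face functions of a decorated triangulation lie in $\cO(Y)^G$ and form the cluster of a seed in the fraction field of this ring. The frozen variables are the edge functions of the boundary intervals. The seeds of all decorated triangulations are mutation equivalent.
\end{thm}

By definition, $\sA=\sA_{\g,\Sigma}$ and $\sU=\sU_{\g,\Sigma}$ are the algebras of this mutation class.

\subsection{The function ring lies in the cluster algebra}
Let $R_0\subset R\cap\sA$ be the subalgebra generated by the elements listed in Theorem \ref{thm:gen}. It contains every character of every $h_E$.

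\begin{prop}\label{prop:RinA}
We have $R=R_0$. In particular $R\subset\sA$.
\end{prop}

\begin{proof}
We first check that
\begin{equation}\label{eq:visible}
p_\mu(g_E^{-1}\fA_m)\in R_0\quad\text{for all $\mu$, if $m$ is visible from $E$.}
\end{equation}
If $m$ is an endpoint of $E$, then $g_E^{-1}\fA_m$ is $h_E[U^+]$ or $[U^-]$, and the claim is clear. Otherwise $E$ and $m$ span a triangle. Write $\mu=w\varpi_s$. Choose $m$ as the apex, together with a reduced word for $w_0$ which begins with one for $w$. Then $\mu\in\Gamma(\bs)$, and \eqref{eq:x} gives the claim.

Next let $E'=(a',b')$ be visible from $E$, and consider the morphism
\[
\phi=(g_E^{-1}\fA_{a'},\,g_E^{-1}\fA_{b'})\colon Y^\times\to\Q.
\]
It pulls $\Delta_s^{-1}$ back to an inverse frozen variable. By \eqref{eq:visible}, it pulls the other generators in Proposition \ref{prop:pairs} back into $R_0$. Hence $\phi^*\cO(\Q)\subset R_0$. The frame of the pair $\phi$ is $g_{E,E'}$, so $g_{E,E'}^*\cO(G)\subset R_0$.

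By Lemma \ref{lem:visible}, every Wilson line is a product of Wilson lines of this kind, so it also pulls $\cO(G)$ back into $R_0$. Lemma \ref{lem:wilson} finishes the proof.
\end{proof}

\subsection{The upper cluster algebra lies in the function ring}

\begin{lem}\label{lem:common}
No mutable variable occurs, up to a scalar factor, in the cluster of every decorated triangulation.
\end{lem}

\begin{proof}
Suppose that $x$ does. The members of a cluster are algebraically independent. So if a change of decorated triangulation removes $x$, then $x$ is proportional to one of the newly added variables.

\emph{Face functions.} Suppose that $x$ is proportional to a face function $x_\mu$ of a triangle $T$. The weight $\mu$ is not antidominant, so $\langle\alpha_i^\vee,\mu\rangle>0$ for some $i\in S$. Replace the word of $T$ by a word $\bs'$ starting with $i$. For the new word, $w_k^{-1}\alpha_i^\vee$ is negative when $k\geq1$, and hence $\langle\alpha_i^\vee,w_k\varpi_s\rangle\le0$. Since $\mu$ is not dominant either, $\mu\notin\Gamma(\bs')$. Only the face functions of $T$ have changed, so $x_\mu$ is proportional to a function \eqref{eq:x} of some weight $\mu'\neq\mu$.

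The $N+2r$ edge and face functions of $T$ are algebraically independent, and they factor through the rational map
\[
(h,\,g^{-1}\fA_m)\colon Y\dashrightarrow H\times\A_G.
\]
The target has dimension $N+2r$, so this map is dominant. Fixing $h$, we conclude that $p_\mu$ and $p_{\mu'}$ are proportional on $\A_G$. This is false, as their weights differ. So $x$ is never proportional to a face function.

\emph{Edge functions.} It follows that, in a triangulation $\T$, the variable $x$ is proportional to an edge function of an internal edge $e$. Flipping $e$ to $e'$, we see that $x$ is also proportional to an edge function of $e'$. To refute this, we find a point of $Y$ at which the flags at the ends of $e$ are opposite while those at the ends of $e'$ coincide.

The dual graph of the lift of $\T$ is a tree. Hence we can colour $\tM$ by $0,1,\infty\in\mathbb P^1$ so that every triangle has all three colours, and this colouring is unique up to a permutation of the colours. So $\pi$ permutes the colours through a homomorphism $\pi\to\mathfrak S_3\subset PGL_2(\C)$, which lifts to $SL_2(\C)$ because $\pi$ is free. Let $\rho$ be its composite with a principal homomorphism $SL_2\to G$. The associated equivariant map $\mathbb P^1\to G/B^+$ sends distinct points to opposite flags. Give each $m\in\tM$ the flag of its colour, and decorate these flags $\rho$-equivariantly. This is the required point of $Y$, since the ends of a lift of $e$ have different colours and the ends of a lift of $e'$ have the same colour.
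\end{proof}

\begin{prop}\label{prop:UinR}
We have $\sU\subset R$.
\end{prop}

\begin{proof}
No mutable vertex is isolated. Otherwise, by Lemma \ref{lem:common}, both of its variables $x$ and $2/x$ would occur in clusters of decorated triangulations. Then $x$ would be a non-constant unit of $\cO(Y)^G$, contrary to Lemma \ref{lem:UFD}. Thus $x_j=(M_j^++M_j^-)/x_j'$ is not a unit in the Laurent ring of the cluster mutated at $j$, whereas the other members of $\bx$ are. Consequently:
\begin{equation}\label{eq:monomial}
\text{a Laurent monomial in $\bx$ lying in $\sU$ has exponent $\geq0$ at each mutable $x_j$.}
\end{equation}

Suppose that $f\in\sU\setminus R$. Write $f$ in lowest terms over the factorial ring $R$, and let $q$ be a prime factor of its denominator. Let $\bx\subset R$ be the cluster of any decorated triangulation. Since $f\in\mathbb L_{\bx}$ and the frozen variables are units of $R$, the prime $q$ divides a mutable variable, say $x_j=qq'$ with $q'\in R$. By Proposition \ref{prop:RinA}, both $q$ and $q'$ lie in $\sU\subset\mathbb L_{\bx}$. So they are units of $\mathbb L_{\bx}$, that is, scalar multiples of Laurent monomials. By \eqref{eq:monomial}, the mutable part of $q$ is $1$ or $x_j$. It is not $1$, because $q$ is not a unit of $R$.

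Applying this to the cluster $\mathbf y$ of a second decorated triangulation, we get $y_l=c\,z\,x_j$ for some mutable $y_l$, some $c\in\C^\times$, and some Laurent monomial $z$ in the frozen variables. By the Laurent phenomenon, applied to $y_l$ in $\bx$ and to $x_j$ in $\mathbf y$, neither $z$ nor $z^{-1}$ has a negative exponent. Hence $z=1$. So $x_j$ occurs, up to a scalar, in the cluster of every decorated triangulation. This contradicts Lemma \ref{lem:common}.
\end{proof}

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:gen}}
Proposition \ref{prop:RinA}, the Laurent phenomenon and Proposition \ref{prop:UinR} give
\[
R=R_0\subset\sA_{\g,\Sigma}\subset\sU_{\g,\Sigma}\subset R.
\]
So all these rings are equal, and they are factorial by Lemma \ref{lem:UFD}. \qed

\section{Examples}

We illustrate Proposition \ref{prop:pairs} for the pair $(g[U^+],g[U^-])$, where $g$ is a matrix with columns $c_1,c_2,\dots$. When $g=g_{E,E'}$ with $E'$ visible from $E$, the extremal coordinates below are, up to frozen factors, constants or coordinates of triangles with base $E$.

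\subsection{The group $SL_3$}
Up to sign, the extremal coordinates are the entries of $c_1$, $c_1\times c_2$, $c_3$ and $c_2\times c_3$. The remaining column is
\[
c_2=(c_1\times c_2)\times(c_2\times c_3).
\]
In \cite{IOS23} the central entry of $g$ is reached by mutating away from the cluster of a triangulation. Here it is a quadratic expression in triangle coordinates.

\subsection{The group $Sp_4$}
Take the symplectic form $\langle x,y\rangle=x_1y_4-x_2y_3+x_3y_2-x_4y_1$, and put $v=c_1$ and $\omega=c_1\wedge c_2$. The only non-extremal coordinate of $g[U^+]$ is $z=\omega_{14}=\omega_{23}$. The Pl\"ucker relation $z^2=\omega_{13}\omega_{24}-\omega_{12}\omega_{34}$ shows that $z$ is integral over $C$. The relation $v\wedge\omega=0$ shows that each $v_iz$ lies in $C$; for instance $v_1z=v_2\omega_{13}-v_3\omega_{12}$. The partition of unity is $\langle v,c_4\rangle=1$, and multiplying it by $z$ expresses $z$ through extremal coordinates.

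\subsection{The types $E_8$, $F_4$ and $G_2$}\label{subsec:exceptional}
In these types the highest coroot $\theta^\vee$ has no coefficient equal to $1$, so no weight $\varpi_s-\theta$ lies in $W\varpi_s$. For $0\ne X\in\g_{-\theta}$, all the functions in Proposition \ref{prop:pairs} then have derivative zero at $t=0$ along the curve $(\exp(tX)[U^+],[U^-])$. Hence they do not generate $\cO(\Q)$. The hypothesis of Theorem \ref{thm:main} is therefore exactly the condition under which Proposition \ref{prop:pairs} holds.

\end{document}
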